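\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf The singlet algebra and the Verlinde formula in positive genus}
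\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Verlinde formula for the singlet vertex algebra $\mathcal W(2,2p-1)$ on every compact Riemann surface of genus $g\geq1$. The spaces of coinvariants are in general infinite-dimensional. We show that their standard filtration grows like $N d^g/g!$, where $N$ is the constant term of the Verlinde integrand. The kernel in this integrand is the $S$-kernel of the torus one-point functions, which we obtain without regularization. The formula holds for all weight modules, in particular for all irreducible ones. For arbitrary modules of finite length we also determine the growth, and we show that the Verlinde formula can then fail.
\end{abstract}

\section{Introduction: conformal blocks and the Verlinde formula}

The subject of this paper is the space of coinvariants
\begin{equation}\label{coinv}
\cC(W_1,\dots,W_n)=\frac{W_1\otimes\dots\otimes W_n}{H^0(\Sigma\setminus\{x_1,\dots,x_n\},\mathcal V\otimes K)\cdot(W_1\otimes\dots\otimes W_n)}
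\end{equation}
of the singlet vertex algebra $V=\mathcal W(2,2p-1)$, $p\geq2$. Here $\Sigma$ is a compact Riemann surface of genus $g$ with canonical bundle $K$, and $\mathcal V$ is the vertex algebra bundle \cite{FBZ}. The $V$-modules $W_j$ sit at $n\geq1$ distinct points $x_j$ with local coordinates $z_j$. Linear forms on (\ref{coinv}) are called {\em conformal blocks}.

For a $C_2$-cofinite vertex algebra such spaces are finite-dimensional \cite{AN}. In a rational theory their dimension is Verlinde's sum $\sum_\mu S_{0\mu}^{2-2g}\prod_j(S_{j\mu}/S_{0\mu})$. The singlet algebra is neither $C_2$-cofinite nor rational, but Creutzig and Milas \cite{CM} found a substitute for the case of three points on the sphere. They deformed the characters by a parameter $\epsilon\notin i\R$, and wrote the $S$-transform of an atypical character as an integral of typical ones plus a theta-like correction. A Verlinde-type integral of the resulting kernel then defines a product of characters. Other singlet algebras were treated in \cite{RW,CMW,CM2}. Creutzig, McRae and Yang \cite{CMY} proved that the product of \cite{CM} is that of the Grothendieck ring, and Creutzig \cite{C} derived such formulas for a general class of vertex algebras from resolutions by standard modules.

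These Verlinde formulas concern fusion rules, that is, genus zero. On the quantum group side, Blanchet, Costantino, Geer and Patureau-Mirand \cite{BCGP} have a Verlinde formula in higher genus for their non-semisimple TQFT, and they ask for a counterpart in conformal field theory. We address two questions. (i) Is the regularization needed at all? (ii) What does the Verlinde integral compute in positive genus, where it diverges and (\ref{coinv}) is usually infinite-dimensional?

Put $\alpha_+=\sqrt{2p}$, $\alpha_-=-\sqrt{2/p}$, $\alpha_0=\alpha_++\alpha_-$ and $\alpha_{r,s}=\frac{1-r}2\alpha_++\frac{1-s}2\alpha_-$. There are two families of irreducible modules $W$. To each module we attach a kernel $S_W$ and a set of {\em charges} $\Lambda(W)$.
\begin{itemize}
\item[(1)] The Fock spaces $F_\nu$ with $\nu\in\C\setminus\frac{\alpha_-}2\Z$:
\[
S_{F_\nu}(\mu)=e^{-2\pi i(\nu-\alpha_0/2)\mu},\qquad \Lambda(F_\nu)=\{\nu+k\alpha_-:0\leq k<p\}.
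\]
\item[(2)] The modules $M_{r,s}$ with $r\in\Z$ and $1\leq s\leq p$, among them $V=M_{1,1}$:
\[
S_{M_{r,s}}(\mu)=-e^{\pi i(r-1)\alpha_+\mu}\,\frac{\sin(\pi s\alpha_-\mu)}{\sin(\pi\alpha_+\mu)},\qquad \Lambda(M_{r,s})=\{\alpha_{r,s}+k\alpha_-:0\leq k<s\}.
\]
\end{itemize}
These are the kernels of \cite{CM} at $\epsilon=0$. For a generalized module of finite length we define $S_W$ and the multiset $\Lambda(W)$ by adding over the composition factors.

Let $Z_W(a,\tau)=\operatorname{tr}_W o(a)q^{L_0-c/24}$, where $q=e^{2\pi i\tau}$. Our first result removes both the regulator and the correction term from the transformation law of \cite{CM}, and it allows any insertion $a$. For $a=\vac$, transformation laws without a regulator are known from the theory of false theta functions \cite{BN}.

\begin{theorem}\label{thm:S}
Let $W$ have finite length and let $a\in V$ have weight $k$ for Zhu's operator $L[0]$. Then
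\[
Z_W\Bigl(a,-\frac1\tau\Bigr)=\tau^k\ \mathrm{P.V.}\!\int_\R S_W(\mu)\,Z_{F_{\mu+\alpha_0/2}}(a,\tau)\,d\mu .
\]
\end{theorem}

We turn to question (ii). Expanding the sines gives
\begin{equation}\label{ratios}
\frac{S_W(\mu)}{S_V(\mu)}=\sum_{\lambda\in\Lambda(W)}e^{-2\pi i\lambda\mu},\qquad
\frac1{S_V(\mu)}=\sum_{k=0}^{p-1}e^{-2\pi i(k-\frac{p-1}2)\alpha_-\mu}.
\end{equation}
So for $g\geq1$ the Verlinde integrand is a finite sum $\sum c_\lambda e^{-2\pi i\lambda\mu}$. We write $\CT$ for its constant term $c_0$. If the charges are real, this is the mean value $\lim_{R\to\infty}\frac1{2R}\int_{-R}^R$.

To measure (\ref{coinv}) we use the standard increasing filtration, cf.\ \cite{Li}. Choose a finite-dimensional subspace $G$ which generates $W_1\otimes\dots\otimes W_n$. Let $\cC_{\leq d}$ be spanned by the classes of
\begin{equation}\label{filt}
a^1_{(k_1)}\cdots a^m_{(k_m)}w,\qquad w\in G,\quad a^i\in V,\quad \wt a^1+\dots+\wt a^m\leq d,
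\end{equation}
where each mode acts on one of the tensor factors. Changing $G$ shifts $d$ by a bounded amount, and changing the coordinates amounts to changing $G$. Our main result is the following.

\begin{theorem}[Verlinde formula]\label{thm:main}
Let $\Sigma$ be any compact Riemann surface of genus $g\geq1$. Let $W_1,\dots,W_n$ be irreducible modules or, more generally, weight modules in the sense of Section~\ref{sec:def}. Then
\[
\dim\cC(W_1,\dots,W_n)_{\leq d}=N\,\frac{d^g}{g!}+O(d^{g-1}),\qquad
N=\CT\Bigl(S_V^{\,2-2g}\prod_{j=1}^n\frac{S_{W_j}}{S_V}\Bigr).
\]
\end{theorem}

The factor $d^g/g!$ is the growth of a polynomial ring in $g$ variables, which is the space of coinvariants of a free boson. For the vacuum module, $N$ is the middle coefficient of $(1+x+\dots+x^{p-1})^{2g-2}$. It equals $1$, $p$ and $(2p^3+p)/3$ for $g=1,2,3$.

Since $N$ depends only on composition factors, one might expect the formula for all modules of finite length. This is false, and we can say exactly what replaces it. In Section 3 we attach to $W$ a finite-dimensional space $\Wh(W)$ with an operator $D$ whose eigenvalues are the charges of $W$. For a tuple $\bW=(W_j)$ and $k\in\{0,\dots,p-1\}^{2g-2}$ put
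\begin{equation}\label{Ek}
\cE_k(\bW)=\coker\Bigl(\sum_jD_j+\sum_{i=1}^{2g-2}\bigl(k_i-\tfrac{p-1}2\bigr)\alpha_-\ \text{ on }\ \bigotimes_j\Wh(W_j)\Bigr),
\end{equation}
and let $\cE(\bW)=\bigoplus_k\cE_k(\bW)$.

\begin{theorem}\label{thm:general}
For $g\geq1$ and arbitrary modules $W_1,\dots,W_n$ of finite length,
\[
\dim\cC(\bW)_{\leq d}=\dim\cE(\bW)\,\frac{d^g}{g!}+O(d^{g-1}).
\]
We have $\dim\cE(\bW)\leq N$, and for every $p$ and $g$ there are modules for which the inequality is strict.
\end{theorem}

The proof expands the free field around a large holomorphic differential $\omega$. In this limit a module $W$ is replaced by Fock spaces with charges $\Lambda(W)$, and each of the $2g-2$ zeros of $\omega$ carries between $0$ and $p-1$ screening charges. This accounts for the two kinds of factors in (\ref{ratios}) and gives a lower bound. The upper bound comes from the multiplicity of the scheme $h^2=t^{2p-1}$, where $t$ is a quadratic differential. Screening contours through saddle points are familiar from irregular Virasoro blocks \cite{GT}, and a different construction of Virasoro blocks from Heisenberg blocks is given in \cite{HN}. Bounding coinvariants by their associated graded space is the method of \cite{AN}.

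\section{The singlet vertex algebra $\mathcal W(2,2p-1)$}

\subsection{Definition and modules}\label{sec:def}

Let $\varphi(z)=\sum\varphi_mz^{-m-1}$ with $[\varphi_m,\varphi_l]=m\delta_{m+l,0}$, and let $\FF=\C[\varphi_{-1},\varphi_{-2},\dots]$. The Fock space $F_\nu=\FF e^\nu$ has $\varphi_0=\nu$. We give $F_0$ the conformal vector $T=(\frac12\varphi_{-1}^2+\frac{\alpha_0}2\varphi_{-2})\vac$, so that $e^\nu$ has weight $h_\nu=\frac12\nu(\nu-\alpha_0)$. We abbreviate $h_{\alpha_{r,s}}$ to $h_{r,s}$. By definition, $V\subset F_0$ is the kernel of the screening operator $\widetilde Q=\Res_zY(e^{\alpha_-},z)$. Put $\Delta=2p-1$.

We use the following facts from \cite{A}, \cite[Section 3]{CM} and \cite{CMY}. The algebra $V$ is strongly generated by $T$ and a primary vector $H=\varphi_{-1}^\Delta\vac+\cdots$ of weight $\Delta$. We have $M_{r,p}=F_{\alpha_{r,p}}$, and for $s<p$ there are exact sequences
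\begin{equation}\label{ses}
0\to M_{r,s}\to F_{\alpha_{r,s}}\to M_{r+1,p-s}\to0 .
\end{equation}
As a Virasoro module, $M_{r,s}$ is the direct sum of irreducible modules
\begin{equation}\label{vir}
M_{r,s}=\bigoplus_{m\geq0}L(h_{r'+2m,s}),\qquad r'=|r-1|+1 .
\end{equation}
Its lowest weight vector is $e^{\alpha_{r,s}}$ if $r\geq1$, and is the image of $e^{\alpha_{r-1,p-s}}$ if $r\leq0$.

By the main theorems of \cite{CMY}, the grading-restricted generalized modules of finite length are $C_1$-cofinite and form a rigid tensor category. In particular $\boxtimes$ is exact. For irreducible $W$ and generic $\mu$ one has
\begin{equation}\label{fusion}
W\boxtimes F_\mu\cong\bigoplus_{\lambda\in\Lambda(W)}F_{\mu+\lambda}.
\end{equation}
Here and below, ``generic $\mu$'' means outside a countable set. By a {\em weight module} we mean an object of the tensor subcategory $\mathcal O^T_{\mathcal M(p)}$ of \cite{CMY}, that is, a module of finite length whose monodromy with $M_{2,1}$ is semisimple. This subcategory contains all irreducible modules and has enough projectives, including logarithmic ones. The irreducible Fock spaces are projective in it. Hence (\ref{fusion}) holds for all weight modules.

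Let $\chi:V\to\C$ be the substitution $\varphi_{-1}\mapsto1$, $\varphi_{-m}\mapsto0$ for $m\geq2$. It is a character of the algebra $V/C_2(V)$, with $\chi(2T)=\chi(H)=1$. We have
\begin{equation}\label{cusp}
H^2=(2T)^\Delta\quad\text{in }V/C_2(V).
\end{equation}
Indeed $h_{5,1}>2\Delta$, so by (\ref{vir}) the vector $H_{(-1)}H$ is a sum of Virasoro descendants of $\vac$ and $H$. As $\Delta$ is odd, its class is a multiple of $T^\Delta$, and $\chi$ determines the multiple.

\subsection{Modular properties of trace functions}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $\varphi[m]$ be Zhu's square bracket modes \cite{Z}. Put $b_1=\varphi[-1]-\alpha_0/2$ and $b_m=\varphi[-m]$ for $m\geq2$. Then $T-\frac c{24}\vac=(\frac12b_1^2+\frac{\alpha_0}2b_2)\vac$, so $b_m$ raises the $L[0]$-weight by $m$. Exactly as for $\alpha_0=0$ \cite{DMN}, Zhu's recursion gives the identity of formal series in the $y_m$
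\[
Z_{F_{\mu+\alpha_0/2}}\bigl(e^{\sum y_mb_m}\vac,\tau\bigr)=\exp\Bigl(y_1\mu+\frac12\sum_{m,l}C_{ml}(\tau)y_my_l\Bigr)\frac{q^{\mu^2/2}}{\eta(\tau)} .
\]
Here $C_{11}=-E_2/12$, and every other $C_{ml}$ is a modular form of weight $m+l$. Replace $y_m$ by $\tau^my_m$, multiply by $e^{-2\pi i\lambda\mu}$ and integrate over $\mu$. The Gauss integral equals
\[
(-i\tau)^{-1/2}e^{-\pi i\lambda^2/\tau}\exp\bigl(y_1\lambda-\tau y_1^2/(4\pi i)\bigr).
\]
Since $E_2(-1/\tau)=\tau^2E_2(\tau)+6\tau/(\pi i)$, the result is the original series at $(\lambda,-1/\tau)$. This proves the theorem for every Fock space $F_\nu$, $\nu\in\C$, with kernel $e^{-2\pi i(\nu-\alpha_0/2)\mu}$ and along any horizontal line.

For $s<p$ we iterate (\ref{ses}) in both directions:
\[
Z_{M_{r,s}}=\sum_{m\geq0}\bigl(Z_{F_{\alpha_{r+2m,s}}}-Z_{F_{\alpha_{r+2m+1,p-s}}}\bigr)
=\sum_{m\geq0}\bigl(Z_{F_{\alpha_{r-2m-1,p-s}}}-Z_{F_{\alpha_{r-2m-2,s}}}\bigr).
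\]
The corresponding sums of kernels are geometric series. The first converges uniformly on $\R+i$, the second on $\R-i$, and both have the sum $S_{M_{r,s}}$. So the asserted formula holds with either line as the contour. The poles of $S_{M_{r,s}}$ are real and simple, hence the mean of the two integrals is the principal value. Finally, both sides are additive on exact sequences.
\end{proof}

\subsection{A universal highest weight module}

A {\em graded module} is a weak $V$-module with a $\Z_{\geq0}$-grading, called the level, which $a_{(k)}$ raises by $\wt a-k-1$. Modules of finite length admit such gradings.

Suppose that a module has an increasing filtration which the modes of each $a\in V$ raise by at most $\wt a$. By the commutator formula, the induced operators on the associated graded space commute. We call them {\em symbols}. The symbol of $Y(a,z)$ is multiplicative for normally ordered products and vanishes for $a\in L_{-1}V$. So it is a polynomial in the symbols $t(z)$ of $2T(z)$ and $h(z)$ of $H(z)$, and (\ref{cusp}) gives
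\begin{equation}\label{ht}
h(z)^2=t(z)^\Delta .
\end{equation}

Let $\varphi_0$ act on $\C[u]\otimes\FF$ by $u$, and let $X$ be the $V$-submodule generated by $\C[u]v$, where $v=1\otimes1$. We filter $X$ by applying words in $u$ and the modes to $v$, where $u$ has degree $1$ and $a_{(k)}$ has degree $\wt a$. Then $\gr X$ is cyclic, and on it $z^2t(z)$ and $z^\Delta h(z)$ are power series.

\begin{lemma}\label{lem:X}
For $0\leq k<p$ we have $H_{-k}v=\sum_Ic_I(u)L_{-I}v$ with polynomials $c_I$, where $I$ runs over the partitions of $k$. On $\gr X$ the series $z^2t(z)$ has constant term $u^2$, and
\begin{equation}\label{local}
z^\Delta h(z)\equiv\sum_{i=0}^{p-1}\binom{\Delta/2}iu^{\Delta-2i}\bigl(z^2t(z)-u^2\bigr)^i\pmod{z^p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(I)$ be the number of parts of $I$, and let $\mathrm{par}$ be the partition function. The leading term of $L_{-I}v$ in $u$ is $u^{\ell(I)}\varphi_{-I}v$. So the matrix of these vectors in the basis $\varphi_{-I}v$ has a determinant of degree
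\[
\sum_I\ell(I)=\sum_{r,s\geq1,\ rs\leq k}\mathrm{par}(k-rs).
\]
At $u=\alpha_{r,s}$ with $rs\leq k$, the vector $v$ generates $L(h_{r,s})$, so the corank is at least $\mathrm{par}(k-rs)$. These points are distinct because $s<p$. Comparing with the degree, we see that the cokernel of the matrix is a semisimple $\C[u]$-module supported at these points. It therefore suffices to know that $H_{-k}v$ is a Virasoro descendant of $v$ at each $u=\alpha_{r,s}$. This follows from (\ref{vir}), as $h_{r+2,s}-h_{r,s}=(r+1)p-s>k$.

Now consider the total degree in $u,\varphi_{-1},\varphi_{-2},\dots$, and put $\beta=u+\sum_{m>0}\varphi_{-m}z^m$. In top degree, $2z^2T(z)$ and $z^\Delta H(z)$ act by multiplication with $\beta^2$ and $\beta^\Delta$. The variable $u$ and the coefficients of $z,z^2,\dots$ in $\beta^2$ are algebraically independent. Hence $\deg c_I+2\ell(I)\leq\Delta$, and the terms with equality express the coefficients of $\beta^\Delta$ through $u$ and those of $\beta^2$. By the binomial theorem this expression is (\ref{local}). The constant term of $z^2t(z)$ comes from $2L_0v=(u^2-\alpha_0u)v$.
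\end{proof}

\section{Charges of singlet modules}

\subsection{The Whittaker quotient}

The following construction is modelled on Kostant's Whittaker functor \cite{Ko}.

\begin{definition}
For a graded module $W$, let $\Wh(W)$ be the quotient of $W$ by the span of the vectors $a_{(-k)}w-\delta_{k,1}\chi(a)w$ with $a\in V$, $w\in W$ and $k\geq1$. We write $[w]$ for the class of $w$, and $D$ for the operator induced by $L_{-1}$.
\end{definition}

The operator $D$ is well defined because $[L_{-1},a_{(-k)}]=ka_{(-k-1)}$. The functor $\Wh$ is right exact, and $\Wh(W)$ is finite-dimensional if $W$ is $C_1$-cofinite.

\begin{lemma}\label{lem:whit}
Let $\pi$ be a linear map defined on a weak $V$-module, with $\pi a_{(-k)}=\delta_{k,1}\chi(a)\pi$ for all $a\in V$ and $k\geq1$. Let $\mathcal K_e$ be the span of the maps $\pi a^1_{(k_1)}\cdots a^m_{(k_m)}$ with $\sum(k_i+1)\leq e$. Then $\mathcal K_e$ is spanned by the maps
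\[
\pi L_{m_1}\cdots L_{m_l},\qquad-1\leq m_1\leq\dots\leq m_l,\qquad\textstyle\sum(m_i+2)\leq e.
\]
The map $\pi H_{1-p}\in\mathcal K_p$ has such an expansion in which the coefficient of $\pi L_{-1}^p$ is nonzero.
\end{lemma}

\begin{proof}
A commutator replaces two modes by one and lowers $\sum(k_i+1)$. If this sum is negative, some $k_i$ is at most $-2$, and we can move that mode to the left, where $\pi$ kills it. By induction on $m$ we get $\mathcal K_e=0$ for $e<0$.

Right multiplication by the modes induces commuting operators $\bar a_{(k)}$ of degree $k+1$ on $\gr\mathcal K$, and this space is generated by $\pi$. So $\bar a(y)=\sum_k\bar a_{(k)}y^{k+1}$ is a power series with constant term $\chi(a)$. Since $\mathcal K_e=0$ for $e<0$, the sums defining a normally ordered product are finite on each $\mathcal K_e$. Thus $a\mapsto\bar a(y)$ is multiplicative, and it vanishes on $L_{-1}V$. By (\ref{cusp}),
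\[
\bar H(y)=(1+2\bar L_{-1}y+2\bar L_0y^2+\cdots)^{\Delta/2}.
\]
Hence every $\bar a_{(k)}$ is a polynomial in the $\bar L_m$, $m\geq-1$, and the first claim follows by induction on $e$. Finally $H_{1-p}=H_{(p-1)}$, and the coefficient of $\bar L_{-1}^py^p$ above is $2^p\binom{\Delta/2}p\neq0$.
\end{proof}

\begin{proposition}\label{prop:spec}
\begin{itemize}
\item[(a)] If $W$ has finite length, the characteristic polynomial of $D$ on $\Wh(W)$ is $\prod_{\lambda\in\Lambda(W)}(x-\lambda)$. If $W$ is a weight module, $D$ is semisimple.
\item[(b)] $\Wh(X)\cong\C[u,D]\big/\prod_{k=0}^{p-1}(D-u-k\alpha_-)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: the product in (a) divides the characteristic polynomial.} We let $\mu\to\infty$ in the bimodule argument of \cite{FZ}. For generic $\mu$, the composition factors of $W\boxtimes F_\mu$ are the $F_{\mu+\lambda}$ with $\lambda\in\Lambda(W)$, and distinct $\lambda$ give weights that are incongruent modulo $\Z$. So $W\boxtimes F_\mu$ has one direct summand for each distinct $\lambda$. Let $N_\mu$ be the sum of the lowest generalized weight spaces of these summands. On $N_\mu$ the operator $L_0-h_\mu$ has the eigenvalues $\lambda\mu+h_\lambda$, $\lambda\in\Lambda(W)$.

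Let $\mathcal Y$ be the tensor product intertwining operator, and let $\rho_\mu(w)$ be the component of $\mathcal Y(w,1)e^\mu$ in $N_\mu$. The weight raising modes generate $F_\mu$ from $e^\mu$, and they can be commuted to the left of $\mathcal Y$. Hence $\rho_\mu:W\to N_\mu$ is onto. It intertwines $\Theta=L_{-1}+L_0$ with $L_0-h_\mu$. The Jacobi identity for the function $z^{\wt a-1}(z-1)^{-k}$, $k\geq1$, gives
\begin{equation}\label{jac}
\sum_{i\geq0}\binom{\wt a-1}i\rho_\mu(a_{(i-k)}w)=(-1)^{k-1}o_a(\mu)\rho_\mu(w).
\end{equation}
Here $o_a(\mu)=\chi(a)\mu^{\wt a}+\cdots$ is the polynomial by which $o(a)$ acts on $e^\mu$.

Let $A$ be the quotient of $W[u]$ by those $w(u)$ for which $\rho_\mu(w(\mu))=0$ for generic $\mu$. This is a torsion-free $\C[u]$-module on which $\Theta$ acts. As $W[u]$ has countable dimension, $A/(u-\mu)A$ maps onto $N_\mu$ for generic $\mu$. Let $A_\infty\subset A[u^{-1}]$ be the $\C[u^{-1}]$-span of the elements $u^{-\ell}w$, with $w\in W$ of level $\ell$.

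By (\ref{jac}) with $k=1$, $C_1$-cofiniteness and induction on the level, $A_\infty$ is finitely generated, hence free. By (\ref{jac}) again, $w\mapsto u^{-\ell}w$ induces a surjection
\begin{equation}\label{surj}
\Wh(W)\to A_\infty/u^{-1}A_\infty .
\end{equation}
The operator $u^{-1}\Theta$ preserves $A_\infty$ and corresponds to $D$ under (\ref{surj}). Its characteristic polynomial is divisible by $\prod_\lambda(x-\lambda-h_\lambda u^{-1})$, because this holds for infinitely many values $u=\mu$. Now set $u^{-1}=0$.

{\em Step 2: proof of (b).} By Lemma \ref{lem:whit}, $[v]$ generates $\Wh(X)$ over $\C[u,D]$. Lemma \ref{lem:whit} writes $[H_{1-p}v]$ as a polynomial of degree $p$ in $D$, with nonzero constant leading coefficient, applied to $[v]$. Lemma \ref{lem:X} does the same with a polynomial of degree less than $p$. So $\Wh(X)$ is a quotient of $\C[u,D]/(f)$, with $f$ monic of degree $p$ in $D$. For generic $\nu$ the module $X/(u-\nu)X$ maps onto $F_\nu$. By Step 1, the fibre of $\Wh(X)$ at $u=\nu$ then has dimension $p$, and $f(\nu,x)=\prod_k(x-\nu-k\alpha_-)$. This proves (b). It also proves that $\dim\Wh(F_\nu)\leq p$ whenever $F_\nu$ is irreducible.

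{\em Step 3: $\dim\Wh(M_{r,s})\leq s$.} The module $M_{r,s}$ is a quotient of $X/(u-\nu)X$, with $v$ mapping to its lowest weight vector. Here $\nu=\alpha_{r,s}$ for $r\geq1$, and $\nu=\alpha_{r-1,p-s}=\alpha_{r,s}-(p-s)\alpha_-$ for $r\leq0$. So $\Wh(M_{r,s})$ is a cyclic $\C[D]$-module killed by $f(\nu,D)$. The roots of $f(\nu,x)$ contain $\Lambda(M_{r,s})$ and are distinct modulo $\Z\alpha_+$.

By (\ref{vir}), the Virasoro singular vector of level $r's$ over the lowest weight vector vanishes in $M_{r,s}$. We use the Feigin--Fuchs projection formula \cite[(29)]{Ke}. It says that the substitution $L_{-1}\mapsto D$, $L_{-2}\mapsto\frac12$, $L_{-m}\mapsto0$ $(m\geq3)$ turns this singular vector into
\[
\prod_{m=-(r'-1)/2}^{(r'-1)/2}\ \prod_{l=-(s-1)/2}^{(s-1)/2}(D-m\alpha_+-l\alpha_-).
\]
This polynomial also kills $\Wh(M_{r,s})$, and its roots lie in $\Lambda(M_{r,s})+\Z\alpha_+$. So its greatest common divisor with $f(\nu,D)$ has degree at most $s$.

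{\em Step 4.} By right exactness, $\dim\Wh(W)\leq|\Lambda(W)|$ for all $W$ of finite length. With Step 1 this gives the characteristic polynomial, and shows that (\ref{surj}) is bijective. If $W$ is a weight module, $L_0$ is semisimple on $N_\mu$ by (\ref{fusion}). Then the product of the operators $u^{-1}\Theta-\lambda-h_\lambda u^{-1}$ over the distinct $\lambda$ kills $A_\infty$. Hence $D$ is semisimple.
\end{proof}

\subsection{Maps to shifted Fock spaces}

Let $E$ be a vector space with an operator, which we use as $\varphi_0$ on $E\otimes\FF$. Given a power series $\omega(z)$, the substitution
\begin{equation}\label{shift}
\varphi(z)\longmapsto\varphi(z)+\hbar^{-2}\omega(z)
\end{equation}
defines a new action of the modes of $F_0$, and so of $V$, on $(E\otimes\FF)((\hbar))$. We call it the {\em shifted action}. We treat first the points where $\omega$ does not vanish, and then its simple zeros.

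\begin{proposition}\label{prop:iota}
Let $W$ be a graded module, let $E=\Wh(W)$ with $\varphi_0=D$, and suppose $\omega(0)\neq0$. There is a linear map $\iota:W\to(E\otimes\FF)((\hbar))$ which intertwines the modes of $V$ with their shifted action, such that for $w$ of level $\ell$
\[
\iota(w)=\bigl(\hbar^{-2}\omega(0)\bigr)^\ell\bigl([w]\otimes1+O(\hbar)\bigr).
\]
\end{proposition}

\begin{proof}
First use the shift $\varphi(z)\mapsto\varphi(z)+1$. It replaces $L_m$ by $L_m+\varphi_{m+1}$ for $m\geq-1$. The projection $\pi_0:E\otimes\FF\to E$ onto level zero kills the images of all creation operators $\varphi_{-m}$. So for the shifted action it satisfies the hypothesis of Lemma \ref{lem:whit}, and $\pi_0L_{-1}=D\pi_0$.

Let $B$ run over the monomials $L_{m_1}\cdots L_{m_l}$ with $0\leq m_1\leq\dots\leq m_l$. The map $\pi_0B$ equals $\pi_0\varphi_{m_1+1}\cdots\varphi_{m_l+1}$ plus terms which involve only components of lower level. Hence for each $w\in W$ there is a unique $\iota_1(w)\in\prod_mE\otimes\FF_m$ with
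\[
\pi_0B\iota_1(w)=[Bw]\quad\text{for all }B.
\]
The same identity then holds for $L_{-1}^iB$. Apply Lemma \ref{lem:whit} to the module $W\oplus(E\otimes\FF)$ and the map $(w,x)\mapsto[w]-\pi_0x$. It shows that the identity holds for every word in the modes of $V$ in place of $B$. (The composite of $\pi_0$ with a word involves only finitely many components, so the infinite product causes no difficulty.) In particular
\[
\pi_0Ba_{(k)}\iota_1(w)=[Ba_{(k)}w]=\pi_0B\iota_1(a_{(k)}w),
\]
so $\iota_1$ commutes with all modes.

If $\omega$ is constant, we rescale by the level and put $\iota(w)=\sum_m(\hbar^{-2}\omega)^{\ell-m}\iota_1(w)_m$. In general, choose a coordinate $\zeta=z+O(z^2)$ with $\omega(z)dz=\omega(0)d\zeta$. This change of coordinate is implemented on $W$, and on the unshifted module $E\otimes\FF$, by an operator $\exp(\sum_{m>0}c_mL_m)$. The field $\varphi(z)dz$ transforms as a one-form up to a scalar summand. So (\ref{shift}) is compatible with the change of coordinate when $\omega$ is treated as a one-form, and we may conjugate the map just constructed by this operator. The operator is the identity plus terms that lower the level, so the leading term is unchanged.
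\end{proof}

\begin{proposition}\label{prop:zero}
Let $\omega(z)=z$ and $0\leq k<p$. There is a vector $\Omega_k=e^{k\alpha_-}+O(\hbar)$ in $F_{k\alpha_-}[[\hbar]]$ which is killed by all shifted modes $a_{(m)}$ with $a\in V$ and $m\geq0$.
\end{proposition}

\begin{proof}
Put $e(t)=Y(e^{\alpha_-},t)$. By the commutator formula and skew-symmetry, $[a_{(m)},e(t)]$ equals $-t^mY(\widetilde Qa,t)=0$ up to the $t$-derivative of a finite sum of terms $t^iY(b,t)$, with $i\geq0$ and $b\in F_{\alpha_-}$.

For the moment let $\hbar$ be a positive number. The shift is conjugation by the substitution $\varphi_{-2}\mapsto\varphi_{-2}+\hbar^{-2}$, which fixes $\vac$. So the statement about commutators persists for the shifted fields, and the shifted $a_{(m)}$, $m\geq0$, kill $\vac$. The shifted product $e(t_1)\cdots e(t_k)\vac$ is
\[
\prod_{i<l}(t_i-t_l)^{2/p}\,\exp\Bigl(\frac{\alpha_-}{2\hbar^2}\sum_it_i^2\Bigr)\cdot\exp\Bigl(\alpha_-\sum_{m>0}\frac{\varphi_{-m}}m\sum_it_i^m\Bigr)e^{k\alpha_-}.
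\]
Integrate each homogeneous component over the horizontal lines $\operatorname{Im}t_l=-l\hbar$. The integrals converge since $\alpha_-<0$. If one factor $e(t_i)$ is replaced by $Y(b,t_i)$, each matrix element is the same scalar factor times a rational function with poles only on the diagonals. The lines are disjoint, so total derivatives integrate to zero. Therefore the integral is killed by the shifted $a_{(m)}$, $m\geq0$.

To compute its level zero component, move the lines to the real axis. With $\xi=e^{2\pi i/p}$, we obtain the integral of a positive function over $t_1>\dots>t_k$, multiplied by
\[
\sum_{\sigma\in S_k}\xi^{\mathrm{inv}(\sigma)}=\prod_{l=1}^k\frac{1-\xi^l}{1-\xi}.
\]
This is nonzero because $k<p$, so we can normalize that component to $e^{k\alpha_-}$. The substitution $t_i\mapsto\hbar t_i$ shows that the component of level $\ell$ is then $\hbar^\ell$ times a fixed vector. This series is $\Omega_k$.
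\end{proof}

\section{A Verlinde formula in positive genus}

From now on $g\geq1$. We use two standard facts about coinvariants.
\begin{itemize}
\item[(C1)] Propagation of vacua: $w\mapsto\vac\otimes w$ induces an isomorphism $\cC(\bW)\cong\cC(V,\bW)$; see \cite[Section 10.3]{FBZ} and \cite{DGT}.
\item[(C2)] For the Heisenberg algebra $F_0$, a linear map is a conformal block as soon as it is invariant under the sections of weight at most one \cite[Section 9.3]{FBZ}.
\end{itemize}
Fact (C2) rests only on the Borcherds identity, which expresses the action of a normally ordered product of global sections through the actions of global multiples of its factors. So it holds for all weak modules.

Let $\mathcal Z$ be the image of the map $\omega\mapsto(\omega^2,\omega^\Delta)$ on $H^0(\Sigma,K)$. Its coordinate ring $\C[\mathcal Z]\subset\C[H^0(K)]$ is generated by the Taylor coefficients of $\omega^2$ and $\omega^\Delta$ at $x_1$, which have degrees $2$ and $\Delta$. The map is finite, since it is homogeneous with zero fibre $\{0\}$. It is birational onto $\mathcal Z$, since $\omega=\omega^\Delta/(\omega^2)^{p-1}$. Hence
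\begin{equation}\label{growthZ}
\dim\C[\mathcal Z]_{\leq d}=\frac{d^g}{g!}+O(d^{g-1}).
\end{equation}
As $K$ has no base points, a general $\omega$ has simple zeros $y_1,\dots,y_{2g-2}$ distinct from the marked points. At these zeros we use coordinates in which $\omega=z\,dz$.

\subsection{Conformal blocks from holomorphic differentials}

Definition (\ref{Ek}) makes sense for any tuple $\bW$ of graded modules. Suppose that $\bigotimes W_j$ has an exhaustive filtration which the modes of each $a\in V$ raise by at most $\wt a$.

\begin{proposition}\label{prop:lower}
Let $U\subset\bigotimes W_j$ be spanned by products of homogeneous vectors and stable under the modes at $x_1$. Suppose that the dimensions of the images of $U$ in the spaces $\cE_k(\bW)$ have a finite sum $m$. Then the image of $U_{\leq d}$ in $\cC(\bW)$ has dimension at least $m\,d^g/g!-O(d^{g-1})$.
\end{proposition}

\begin{proof}
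{\em Step 1: the blocks.} Fix a general $\omega$, and let $\cP$ be the set of all $x_j$ and $y_i$. Put $E=\bigotimes\Wh(W_j)$. For $k\in\{0,\dots,p-1\}^{2g-2}$ consider $E\otimes\FF^{\otimes\cP}$, where $\varphi_0=D_j$ at $x_j$ and $\varphi_0=k_i\alpha_-$ at $y_i$. The field $\varphi+\frac{\alpha_0}2\omega'/\omega$ transforms as a one-form. For $f\in\bigoplus_{b\in\cP}\C((z_b))$ put
\[
\Phi(f)=\sum_{b\in\cP}\Res_b\,f\Bigl(\varphi+\frac{\alpha_0}2\frac{\omega'}\omega\Bigr)dz_b .
\]
If $f$ is regular, $\Phi(f)$ acts on $E\otimes1$ by $\sum_bf_b(0)\lambda_b$, where
\[
\lambda_{x_j}=D_j,\qquad\lambda_{y_i}=k_i\alpha_-+\tfrac{\alpha_0}2=\bigl(k_i-\tfrac{p-1}2\bigr)\alpha_- .
\]
In particular $\Phi(1)$ is the operator in (\ref{Ek}).

Let $\mathcal O$ be the space of meromorphic functions with poles in $\cP$. Cut $\Sigma$ along a canonical system of cycles avoiding $\cP$. Let $\widetilde{\mathcal O}\supset\mathcal O$ consist of the primitives of the differentials with poles in $\cP$, no residues and vanishing $a$-periods. Every collection of principal parts occurs in $\widetilde{\mathcal O}$, uniquely up to an additive constant. The operators $\Phi(f)$, $f\in\widetilde{\mathcal O}$, commute by Riemann's bilinear relations. By the PBW theorem there is thus a unique linear map
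\[
\psi_k:E\otimes\FF^{\otimes\cP}\to\cE_k(\bW)
\]
which is the quotient map on $E\otimes1$ and satisfies $\psi_k\Phi(f)=0$ for $f\in\widetilde{\mathcal O}$.

For $f\in\mathcal O$, the shift (\ref{shift}) changes $\Phi(f)$ by $\hbar^{-2}\sum_b\Res_bf\omega=0$. By (C2), $\psi_k$ is a conformal block for the shifted action of $F_0$. This holds for each numerical value of $\hbar^{-2}$, and so also for formal $\hbar$. With Propositions \ref{prop:iota} and \ref{prop:zero} we define
\[
\Psi_k\Bigl(\bigotimes_jw_j\Bigr)=\psi_k\Bigl(\bigotimes_j\iota(w_j)\otimes\bigotimes_i\Omega_{k_i}\Bigr).
\]
A section of $\mathcal V\otimes K$ which is regular at $y_i$ kills $\Omega_{k_i}$. Therefore $\Psi=(\Psi_k)_k$ is a linear map $\cC(\bW)\to\cE(\bW)((\hbar))$.

{\em Step 2: Wick's formula.} Write each $f$ as $f^-+f^+$, with $f^-\in\widetilde{\mathcal O}$ and $f^+$ regular, and put $\ell_f(\lambda)=\sum_bf^+_b(0)\lambda_b$. Moving the operators $\Phi(f^+)$ to the right gives, for $e\in E$,
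\begin{equation}\label{wick}
\psi_k\bigl(\Phi(f_1)\cdots\Phi(f_l)(e\otimes1)\bigr)=\Bigl(\prod_i\ell_{f_i}(\lambda)+\text{terms of lower degree}\Bigr)\psi_k(e\otimes1).
\end{equation}
The polynomial in $\lambda$ does not depend on $k$. Its action on $\cE_k(\bW)$ depends only on its restriction to the hyperplane $\Pi=\{\lambda\in\C^\cP:\sum\lambda_b=0\}$.

For $\lambda\in\Pi$ the form $f\mapsto\ell_f(\lambda)$ is well defined and vanishes on $\mathcal O$. By Serre duality it equals $\sum_b\Res_bf\eta_\lambda$ for a meromorphic differential $\eta_\lambda$, which has at most simple poles, lying in $\cP$, with residues $\lambda_b$.

{\em Step 3: separating the blocks.} Fix $M>2g-2+|\cP|$. By the jet of a Laurent series at $x_1$ we mean its coefficients of $z_1^{-1},\dots,z_1^{M-1}$. Let $P_1,P_2,\dots$ be finitely many homogeneous generators of the ideal of the set of jets of squares of holomorphic differentials. Let $\widehat P_i$ be obtained from $P_i$ by substituting the coefficients of $2T(z_1)$, in any order. These operators do not depend on $\omega$. The shifted field is
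\[
2T=\hbar^{-4}\Bigl(\omega^2+2\hbar^2\omega\Bigl(\varphi+\frac{\alpha_0}2\frac{\omega'}\omega\Bigr)+O(\hbar^4)\Bigr).
\]
Since $P_i(\omega^2)=0$, the operator $\widehat P_i$ acts as $\hbar^{2-4\deg P_i}(\Phi(f_i)+O(\hbar))$. Here $f_i\in\C((z_1))$ is defined by $\Res f_i\eta=dP_i|_{\omega^2}(2\omega\eta)$.

By generic smoothness, for general $\omega$ the common kernel of the $dP_i|_{\omega^2}$ consists of the jets of $\omega H^0(K)$. Suppose that $\lambda\in\Pi$ is a zero of all $\ell_{f_i}$. Then $\eta_\lambda$ agrees to order $M$ at $x_1$ with a holomorphic differential. By the choice of $M$ the two are equal, so $\lambda=0$. Thus the $\ell_{f_i}$ span the dual of $\Pi$.

Let $A$ be a word in the $\widehat P_i$, and let $w=\bigotimes w_j\in U$ with $w_j$ of level $\ell_j$. Then
\[
\Psi(Aw)=\hbar^{-e}\bigl(\gamma+O(\hbar)\bigr),\qquad\gamma=\prod_j\omega(x_j)^{\ell_j}\cdot\bigl(c_A(\lambda)[w]\bigr)_k\in\cE(\bW).
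\]
Here $e$ is independent of $\omega$, and $c_A$ is the polynomial in (\ref{wick}). By triangularity, the $c_A$ for words of length at most $(2g-2)(p-1)$ span all polynomials on $\Pi$ up to that degree. These include, for each $k$, a polynomial in the $\lambda_{y_i}$ which is $1$ at $k$ and $0$ at all other $k$.

Let $w$ run over a finite set whose classes span the image of $U$ in every $\cE_k(\bW)$. Then the vectors $\gamma$ span a space of dimension at least $m$. Only finitely many pairs $(A,w)$ are involved. So we can choose $m$ of the vectors $Aw$, say $v_1,\dots,v_m\in U$, whose leading coefficients $\gamma_1,\dots,\gamma_m$ are linearly independent for a Zariski dense set of $\omega$. Let $e_1,\dots,e_m$ be their exponents.

{\em Step 4: counting.} Choose a basis of $\C[\mathcal Z]$ consisting of monomials $Q$ in the Taylor coefficients of $\omega^2$ and $\omega^\Delta$ at $x_1$. Lift each $Q$ to a word $\widehat Q$ in the modes of $2T$ and $H$ at $x_1$. Then
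\[
\Psi(\widehat Qv_l)=\hbar^{-2\deg Q-e_l}\bigl(Q(\omega)\gamma_l+O(\hbar)\bigr).
\]
Suppose that there is a nontrivial relation $\sum c_{Q,l}\widehat Qv_l=0$ in $\cC(\bW)$. Apply $\Psi$, and keep the terms with $c_{Q,l}\neq0$ for which $2\deg Q+e_l$ is maximal. For each $l$, the resulting polynomial $\sum_Qc_{Q,l}Q$ vanishes on a dense set of $\omega$. This is a contradiction. So the vectors $\widehat Qv_l$ are linearly independent in $\cC(\bW)$. They lie in $U_{\leq\deg Q+C}$ for a constant $C$, and (\ref{growthZ}) finishes the proof.
\end{proof}

\subsection{An upper bound}

We now place the universal module $X$ at an additional point $x_0$. As it can absorb any charge, an estimate by symbols will turn out to be sharp. Let $W_1,\dots,W_n$ have finite length. Fix a general $\omega$, and use coordinates with $\omega=dz_j$ at $x_0,\dots,x_n$.

We filter $W_j$ by giving $a^1_{(k_1)}\cdots a^m_{(k_m)}w$ degree at most $\ell+\sum\wt a^i$ whenever $w$ has level $\ell$. We give $X\otimes\bigotimes W_j$ the tensor product filtration, and $\cC(X,\bW)$ its image.

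\begin{proposition}\label{prop:upper}
We have
\[
\dim\cC(X,\bW)_{\leq d}\leq p^{2g-1}\prod_{j=1}^n\dim\Wh(W_j)\cdot\frac{d^g}{g!}+O(d^{g-1}).
\]
\end{proposition}

\begin{proof}
{\em Step 1: passing to symbols.} For $w\in W_j$ of level $\ell$, let $\bar w$ be its class in $\gr_\ell W_j$. These classes generate $\gr W_j$, and by $C_1$-cofiniteness finitely many of them suffice. Comparing levels, we find that the symbol of $a_{(k)}$ kills $\bar w$ for $k\geq0$, that $\overline{a_{(-1)}w}$ is the symbol of $a_{(-1)}$ applied to $\bar w$, and that $\overline{a_{(-k)}w}=0$ for $k\geq2$. So $t(z_j)$ and $h(z_j)$ are power series on $\gr W_j$, and the fibre of $\gr W_j$ at $t=h=1$ is a quotient of $\Wh(W_j)$.

For a vector field $\xi$ with poles at the marked points, the operator $\sum_j\Res_{x_j}\xi T$ is, up to an additive constant, the action of a global section of $\mathcal V\otimes K$. The same holds for $H$ and the sections of $K^{1-\Delta}$. Let $\mathcal G$ be the quotient of $\gr X\otimes\bigotimes\gr W_j$ by the symbols of these operators. Then $\gr\cC(X,\bW)$ is a quotient of $\mathcal G$ as a graded vector space.

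By Serre duality, these relations say that the series $t(z_j)$ and $h(z_j)$ are the expansions of global sections. Hence $\mathcal G$ is a finitely generated graded module over the coordinate ring $R$ of the scheme of triples
\[
(u,t,h)\in\C\oplus H^0\bigl(K^2(2x_0)\bigr)\oplus H^0\bigl(K^\Delta(\Delta x_0)\bigr)
\]
which satisfy (\ref{ht}) and, at $x_0$, the relations of Lemma \ref{lem:X}.

At a closed point of this scheme, $(t,h)=(\eta^2,\eta^\Delta)$ for a meromorphic differential $\eta$ with at most one simple pole. By the residue theorem $\eta$ is holomorphic, and then $u=0$. So the reduced scheme is $\mathcal Z$. Let $\mathfrak p$ be its generic point, and let $\mathfrak m$ be the closed point given by $\omega$. By (\ref{growthZ}) and Nakayama's lemma,
\[
\dim\mathcal G_{\leq d}=\operatorname{length}(\mathcal G_{\mathfrak p})\frac{d^g}{g!}+O(d^{g-1}),\qquad
\operatorname{length}(\mathcal G_{\mathfrak p})\leq\operatorname{length}(R_{\mathfrak p})\,\dim\mathcal G/\mathfrak m\mathcal G .
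\]
Since $\gr X$ is cyclic, $\dim\mathcal G/\mathfrak m\mathcal G\leq\prod\dim\Wh(W_j)$. It remains to prove that $\operatorname{length}(R_{\mathfrak p})\leq p^{2g-1}$.

Choose linear functions $s_1,\dots,s_g$ of $t-\omega^2$ which are independent on $\omega H^0(K)$. Let $B$ be any Artinian quotient of $R_{\mathfrak m}/(s_1,\dots,s_g)$. We shall show that the maximal ideal of $B$ has $2g-1$ generators whose $p$-th powers vanish. Then the $s_i$ form a system of parameters of colength at most $p^{2g-1}$. The colength bounds the multiplicity, which in turn bounds the length of $R_{\mathfrak p}$ \cite[Section 14]{Ma}.

{\em Step 2: the zeros of $\omega$.} At $y_i$, Weierstrass preparation gives $t=\theta^2((z-c)^2-b_i)$. Here $c,b_i\in B$ are nilpotent and $\theta\in B[[z]]$ reduces to $1$. A square root of a unit of $B((z))$ is determined by its reduction. So (\ref{ht}) gives
\[
h=\theta^\Delta\sum_{l\geq0}\binom{\Delta/2}l(-b_i)^l(z-c)^{\Delta-2l}.
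\]
As $h$ is regular, the coefficient of $(z-c)^{-1}$ in the sum vanishes. Thus $b_i^p=0$.

{\em Step 3: the point $x_0$.} The series $z^2t$ has constant term $u^2$, so we can write
\[
z^2t=\theta^2\bigl((z+c)^2+b_0z\bigr),\qquad c=u/\theta(0),
\]
with $b_0$ nilpotent and $\theta$ reducing to $1$. As before,
\begin{equation}\label{atx0}
z^\Delta h=\theta^\Delta\sum_{l\geq0}\binom{\Delta/2}lb_0^lz^l(z+c)^{\Delta-2l}\quad\text{in }B((z)).
\end{equation}
For a power series $\beta$ with $\beta(0)=u$, the sum $\sum_{l<p}\binom{\Delta/2}l\beta^{\Delta-2l}(z^2t-\beta^2)^l$ is independent of $\beta$ modulo $z^p$. Indeed, this is a universal polynomial identity, so it can be checked with $u$ invertible. In that case the sum is a truncation of the square root of $(z^2t)^\Delta$ with constant term $u^\Delta$.

Take $\beta=u$ and $\beta=\theta\cdot(z+c)$. Then (\ref{local}) says that the terms with $l<p$ in (\ref{atx0}) already give $z^\Delta h$ modulo $z^pB[[z]]$. The remaining terms are $\theta^\Delta$ times a Laurent polynomial whose coefficient of $z^{p-1}$ is $\binom{\Delta/2}pb_0^p$. Thus $b_0^p=0$.

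{\em Step 4: $b_0,\dots,b_{2g-2}$ generate the maximal ideal.} Let $(\dot u,\dot t,\dot h)$ be a tangent vector of $B$ which kills all $b_i$. By Step 2, $\dot t$ vanishes at every $y_i$. At $x_0$ it has at most a simple pole, with coefficient $2\dot u+\dot b_0=2\dot u$. So $\dot t/\omega$ is a differential with at most one simple pole. Hence it is holomorphic and $\dot u=0$. Now the equations $s_i=0$ force $\dot t=0$, and (\ref{ht}) forces $\dot h=0$.
\end{proof}

\subsection{Proof of the Verlinde formula}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Proposition \ref{prop:lower}, with $U=\bigotimes W_j$ and the filtration (\ref{filt}), gives
\[
\dim\cC(\bW)_{\leq d}\geq\dim\cE(\bW)\frac{d^g}{g!}-O(d^{g-1}).
\]

For the converse, put $m_0=p^{2g-1}\prod\dim\Wh(W_j)$. By Proposition \ref{prop:spec}(b), $\Wh(X)$ is free of rank $p$ over $\C[D]$. So each $\cE_k(X,\bW)$ has dimension $p\prod\dim\Wh(W_j)$, and $\dim\cE(X,\bW)=m_0$.

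Setting $u=0$ defines a surjection $X\to V$. Let $X'$ be its kernel and put $U=X'\otimes\bigotimes W_j$. We have $\Wh(V)=\C$ with $D=0$. By right exactness, the image of $U$ in $\cE_k(X,\bW)$ is the kernel of the surjection onto $\cE_k(\bW)$. By Proposition \ref{prop:lower}, the image of $U_{\leq d}$ in $\cC(X,\bW)$ has dimension at least
\[
\bigl(m_0-\dim\cE(\bW)\bigr)\frac{d^g}{g!}-O(d^{g-1}).
\]
By (C1) we have a map $\cC(X,\bW)\to\cC(V,\bW)\cong\cC(\bW)$. It kills the image of $U$. For a suitable constant $C$, it maps $\cC(X,\bW)_{\leq d+C}$ onto a space containing $\cC(\bW)_{\leq d}$. Subtracting the last bound from that of Proposition \ref{prop:upper}, we get
\[
\dim\cC(\bW)_{\leq d}\leq\dim\cE(\bW)\frac{d^g}{g!}+O(d^{g-1}).
\]
This proves the asymptotic formula in Theorem \ref{thm:general}.

By (\ref{ratios}) and Proposition \ref{prop:spec}(a), $N$ is the sum over $k$ of the dimensions of the generalized kernels of the operators in (\ref{Ek}). Hence $\dim\cE(\bW)\leq N$. For weight modules these operators are semisimple, so equality holds. This proves Theorem \ref{thm:main}.

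Finally let $\nu\notin\frac{\alpha_-}2\Z$, and take $W_1=X/(u-\nu)^2X$ and $W_2=F_{\alpha_0-\nu}$. Each level of $X$ is a free $\C[u]$-module, of rank at most the dimension of the same level of $F_\nu$. So the surjection $X/(u-\nu)X\to F_\nu$ is bijective, and $W_1$ is a self-extension of $F_\nu$. By Proposition \ref{prop:spec}(b), all Jordan blocks of $D$ on $\Wh(W_1)$ have size two. The same is then true of the operators in (\ref{Ek}), so $\dim\cE(W_1,W_2)=N/2$. Here $N>0$, since $\alpha_0=-(p-1)\alpha_-$.
\end{proof}

\begin{remark}
The genus one case of Theorem \ref{thm:main} already determines the Verlinde algebra of \cite{CM}. Put $q_W=S_W/S_V$. By \cite[Section 4.3]{CM}, the $q_W$ for irreducible $W$ are linearly independent, and the structure constants are given by $q_aq_b=\sum_cN_{ab}^cq_c$. So the leading coefficients in genus one satisfy
\[
N(a,b,W)=\sum_cN_{ab}^c\,N(c,W)\quad\text{for all irreducible }W.
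\]
These equations have only one finitely supported solution. Indeed, each function $e^{-2\pi i\lambda\mu}/S_V$ is a sum of at most two $q_W$. So the numbers $\CT(fq_W)$ determine all coefficients of $f/S_V$, for any finite exponential sum $f$.
\end{remark}

\begin{remark}
We have determined only the leading term of $\dim\cC(\bW)_{\leq d}$, and only on smooth curves. In particular, when $N=0$ we obtain the bound $O(d^{g-1})$ but not the exact order of growth. In genus one this bound says that the coinvariants of weight modules are finite-dimensional if and only if no sum $\lambda_1+\dots+\lambda_n$ with $\lambda_j\in\Lambda(W_j)$ vanishes.
\end{remark}

\end{document}
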